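\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemmaApp}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{eg}[lemma]{Example}

\newcommand{\TZ}{TX(-\log Z)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\mi}{\setminus}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ov}{\overline}

\title{Classification of ruled log-symplectic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
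We classify up to symplectomorphism the closed log-symplectic $4$-manifolds whose singular locus has a component $S^1\times S^2$, without assuming minimality or orientability. More generally, when the singular locus is a union of fibers of a ruling, or is transverse to one, we prove that a log-symplectic form is determined by its cohomology class, and we find all the classes that occur. We also show that one smoothly embedded sphere or projective plane, in suitable position, forces a smooth log-symplectic ruling. These results strengthen the ruling theorems of Alboresi.
\end{abstract}

\tableofcontents

\section{Introduction}

A Poisson structure on a manifold $X$ is log-symplectic when its Pfaffian is transverse to the zero section. The Pfaffian then vanishes along a hypersurface $Z$, the singular locus. The inverse of the Poisson structure is a symplectic form $\omega$ on the bundle $\TZ$ whose sections are the vector fields tangent to $Z$, and it has a class
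\[
[\omega]=(b,[\alpha])\in H^2(X,\log Z)\cong H^2(X)\oplus H^1(Z).
\]
Throughout, $X$ is closed and connected and $Z$ is non-empty. A symplectomorphism is a diffeomorphism of pairs preserving the forms, that is, a Poisson diffeomorphism.

On a surface, the pair $(X,Z)$ and the class $[\omega]$ determine the structure. This is Radko's theorem \cite{Ra}, in the formulation of \cite{GMP}; see \cite{MP} for non-orientable surfaces. In higher dimension there are classifications of small deformations \cite{MOT} and of toric manifolds \cite{GMPS}. In dimension $4$ many examples come from fibrations \cite{Cav,CK}, and Alboresi \cite{Alb} used holomorphic curves to prove two converses. He says that $X$ has \emph{genus $0$} if a component of $Z$ is diffeomorphic to $S^1\times S^2$. His first result is that a genus-$0$ manifold is a blow-up of a sphere bundle, with a form that is unique up to \emph{deformation}. His second result produces a \emph{continuous} ruling transverse to $Z$ from one holomorphic sphere or projective plane, provided that the cosymplectic structure of $Z$ is a product. He leaves open whether all genus-$0$ structures on $S^2\times S^2$ are symplectomorphic to products. We know of no later improvement of these results.

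For ordinary ruled symplectic manifolds, deformation was upgraded to symplectomorphism by Lalonde, McDuff, Li and Liu \cite{LM,M2,LL1,LL2}. In this paper we prove the logarithmic counterpart. In genus $0$ it takes the form of a list of invariants, which are defined in Section~\ref{s:invariants}.

\begin{thmA}\label{A}
Genus-$0$ log-symplectic $4$-manifolds are classified up to symplectomorphism by the isomorphism class of the following data, and all such data occur.
\begin{enumerate}
\item A finite connected graph with at least one edge or leg. It has a vertex for each component of $X\mi Z$, an edge for each two-sided component of $Z$, and a leg (a half-edge) for each one-sided component.
\item A period $c_\ell>0$ for each edge or leg $\ell$, and a genus $g_v\geq0$ for each vertex $v$.
\item The area $a>0$ of the symplectic leaves of $Z$.
\item For each vertex, a finite multiset $\E_v\subset(0,a/2]$ of blow-up sizes.
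\item If the graph is bipartite and has no legs, so that $X$ is orientable, a regularized volume. This is a number $V_v\in\R$ for each vertex, with opposite values at adjacent vertices.
\item If no $\E_v$ contains $a/2$, a parity $w\in\Z/2$.
\end{enumerate}
In particular, every genus-$0$ log-symplectic structure on $S^2\times S^2$ is symplectomorphic to a product.
\end{thmA}

The two kinds of ruling can be treated together. We call $(X,Z)$ a \emph{ruled pair} if it is obtained, by connected sums with $\pm\CP^2$ away from $Z$, from a pair $(X',Z)$ with a smooth fiber bundle $f:X'\to B$ over a closed surface, of one of two types.
\begin{itemize}
\item \emph{Vertical}: the fiber is $S^2$ and $Z$ is a union of fibers.
\item \emph{Transverse}: the fiber is $S^2$ or $\RP^2$, $Z$ is transverse to all fibers, and $\chi(B)\leq0$.
\end{itemize}
A log-symplectic form on $X'$ is \emph{compatible} with $f$ if it is non-degenerate on the fibers and, in the vertical case, the fibers in $Z$ are its symplectic leaves. The condition $\chi(B)\le0$ loses nothing: without it any log-symplectic form would have genus $0$, and the pair would also be vertical.

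\begin{thmA}\label{B}
Let $(X,Z)$ be a ruled pair.
\begin{enumerate}
\item[(i)] Two log-symplectic forms on $(X,Z)$ with the same class in $H^2(X,\log Z)$ are related by a diffeomorphism of $(X,Z)$.
\item[(ii)] A class $(b,[\alpha])$ contains a log-symplectic form if and only if, for some orientation of $\TZ$,
\begin{enumerate}
\item[(P1)] $\int_{Z_\ell}\alpha\wedge b>0$ for every component $Z_\ell$ of $Z$;
\item[(P2)] every smoothly embedded sphere $E\subset X\mi Z$ has $E\cdot E\leq0$, and $b(E)\neq0$ if $E\cdot E=-1$.
\end{enumerate}
\item[(iii)] Every log-symplectic form on $(X,Z)$ is symplectomorphic to a blow-up of a form on $(X',Z)$ compatible with $f$.
\end{enumerate}
\end{thmA}

The hypothesis here concerns only the smooth pair, and the leaves of $Z$ need not be compact. We do not claim that the diffeomorphism in (i) is isotopic to the identity.

Our last result strengthens Alboresi's second theorem. The surface need not be holomorphic or even symplectic, nothing is assumed about the cosymplectic structure, and the resulting ruling is smooth. Genus $0$ is left out because Theorem~\ref{A} covers it.

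\begin{thmA}\label{C}
Let $(X,Z,\omega)$ be a log-symplectic $4$-manifold that does not have genus $0$. Let $S\subset X$ be a smoothly embedded sphere or projective plane, transverse to $Z$, with $S\cap Z\neq\emptyset$ and $S\mi Z$ orientable. Assume that
\begin{itemize}
\item each component of $Z$ that meets $S$ is identified with a product $S^1\times\Sigma$, and meets $S$ in a single circle $S^1\times\{x\}$;
\item each component of $S\mi Z$ has non-negative self-intersection, where $X\mi Z$ is oriented by $\omega$ and the boundary circles are pushed off to circles $S^1\times\{x'\}$.
\end{itemize}
Then these self-intersections vanish and $S$ meets every component of $Z$. Moreover $(X,\omega)$ is a blow-up of a log-symplectic manifold with a smooth compatible transverse ruling, whose fiber is diffeomorphic to $S$.
\end{thmA}

Example~\ref{sharp} shows that one can allow neither a second circle nor a self-intersection $-1$.

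We do not use punctured curves. Instead we close up the components of $X\mi Z$, as was done in \cite{Cav,FMM}, and apply the relative inflation theorem of McDuff and Opshtein \cite{MO}. The resulting isotopies can be glued because the ends of $X\mi Z$ are infinitely long. For Theorem~\ref{C}, the obstacle to closing up is the flux of the monodromy of $Z$. We show that it vanishes by doubling along a hyperelliptic involution.

\paragraph{Outline of the paper.}
Section~\ref{s:sympl} collects the results from symplectic topology that we quote. Section~\ref{s:log} contains the normal forms and the passage from deformations to isotopies. In Section~\ref{s:zero} we prove Theorem~\ref{A} and the vertical case of Theorem~\ref{B}. Section~\ref{s:trans} proves the transverse case and Theorem~\ref{C}. The appendix contains a lemma on bundles of planar surfaces.

\section{Ruled symplectic manifolds}\label{s:sympl}

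Nothing in this section is new. Homology and cohomology have real coefficients unless stated otherwise.

\subsection{Rulings and holomorphic spheres}

A closed connected symplectic $4$-manifold $M$ is \emph{ruled} if it is the blow-up, at $m\geq0$ balls, of an $S^2$-bundle with symplectic fibers. Let $F$ be the fiber class and $E_1,\dots,E_m$ the exceptional classes. Then $b^+=1$, and $F,E_1,\dots,E_m$ is a basis of $F^\perp\subset H_2(M;\Z)$. If $b_1(M)>0$, every spherical class lies in $F^\perp$.

\begin{thm}[\cite{M1,Li,LL1}]\label{recognition}
If a closed connected symplectic $4$-manifold contains a smoothly embedded sphere with non-negative self-intersection and non-torsion class, then it is $\CP^2$ or it is ruled. If the sphere is symplectic with self-intersection $0$, its class can be taken as the fiber class.
\end{thm}

We often use the \emph{light cone lemma}. Suppose that $b^+=1$ and that $A,A'\in H_2(M)$ have non-negative squares and positive areas. Then $A\cdot A'\geq0$, and equality forces $A'$ to be a positive multiple of $A$.

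\begin{prop}\label{curves}
Let $M$ be ruled.
\begin{enumerate}
\item[(i)] Let $D\subset M$ be a disjoint union of symplectic surfaces, each of positive genus or a sphere in the class $F$. For a generic tame $J$ making $D$ holomorphic, the classes $F$, $E_j$ and $F-E_j$ contain embedded $J$-spheres.
\item[(ii)] Let $m=0$ and let $J$ be tame. If $b_1(M)>0$, or if $F$ contains an embedded $J$-sphere, then the $J$-spheres in the class $F$ are the fibers of a smooth bundle.
\end{enumerate}
\end{prop}
\begin{proof}
This is standard \cite{M1,We}; we recall why bubbling does not occur. The three classes have non-zero Gromov--Witten invariants, with one point constraint for $F$. In (i), a simple $J$-sphere is either a component of $D$, with $c_1=2$, or is regular, with $c_1\geq1$. This excludes reducible curves in the classes $E_j$ and $F-E_j$, and in the class $F$ through a generic point. In (ii), each component of a stable curve in the class $F$ is orthogonal to $F$, hence is a positive multiple of $F$.
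\end{proof}

\subsection{Isotopies and caps}

\begin{thm}[{\cite[Theorem 1.2.12]{MO}}]\label{inflation}
Let $(M,\omega_0)$ be ruled and let $D\subset M$ be a disjoint union of symplectic surfaces. Suppose that $\omega_1$ is cohomologous to $\omega_0$ and is joined to it by a path of symplectic forms non-degenerate on $D$. Then there is such a path whose cohomology class is constant.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{El}}]\label{cap}
Let $Y$ be a boundary component of a compact symplectic $4$-manifold. If the form is non-degenerate on the fibers of a fibration $Y\to S^1$, then $Y$ can be capped off by a compact symplectic manifold.
\end{thm}

A \emph{cosymplectic structure} on a closed $3$-manifold is a pair of closed forms $(\alpha,\beta)$, of degrees $1$ and $2$, such that $\alpha\wedge\beta$ is a volume form. Approximating $\alpha$ by a form with rational periods shows that Theorem~\ref{cap} applies to a boundary component on which the symplectic form restricts to such a $\beta$.

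\begin{thm}[\cite{LB}]\label{LB}
Two cohomologous nowhere vanishing closed $1$-forms on a closed $3$-manifold are isotopic.
\end{thm}

\section{Log-symplectic manifolds}\label{s:log}

\subsection{Normal forms}

\paragraph{Ends and cohomology.}
Identify a neighbourhood $U$ of $Z$ with the open unit disc bundle of its normal bundle. Let $\lambda$ be the norm and put $s=-\log\lambda$. Then $U\mi Z=(0,\infty)\times\tilde Z$, where $\tilde Z\to Z$ is a double cover. The components of $U\mi Z$, or of $\tilde Z$, are the \emph{ends}. The set $\{s\leq s_1\}$ is understood to include $X\mi U$, and we omit pullbacks from the notation.

We recall the following from \cite{GMP,MOT}. A closed logarithmic $2$-form can be written as $d(\chi s)\wedge\alpha+\beta'$, where $\chi$ is a cut-off function equal to $1$ near $Z$, the \emph{residue} $\alpha$ is a closed $1$-form on $Z$, and $\beta'$ is smooth and closed. Putting $b=[\beta']$ gives the isomorphism of the introduction, which is independent of choices. Moser's theorem holds: the forms in a path of cohomologous log-symplectic forms are related by an isotopy of $(X,Z)$, and we call them \emph{isotopic}. Finally, after an isotopy,
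\begin{equation}\label{normal}
\omega=ds\wedge\alpha+\beta\qquad\text{for large }s,
\end{equation}
where $(\alpha,\beta)$ is a cosymplectic structure on $Z$ and $[\beta]=b|_Z$.

An orientation of $\TZ$ orients $X\mi Z$, and it orients $Z$ so that $\tilde Z$ is the oriented boundary of $\{s\le s_1\}$. For the orientation given by $\omega$ we have $\alpha\wedge\beta>0$, so (P1) holds.

Blow-ups are performed at finitely many disjoint balls in the complement of $Z$. If $r:X\to X'$ is the blow-down map and the balls have capacities $e_j$, the residue is unchanged and
\begin{equation}\label{blowclass}
b(\omega)=r^*b(\omega')-\sum_j e_j\PD(E_j),
\end{equation}
where Poincar\'e duals are taken in the oriented manifold $X\mi Z$.

\begin{lemma}\label{prescribe}
Let $(\alpha',\beta')$ be a cosymplectic structure on a component $Z_\ell$, with $[\alpha']=[\alpha]$ and $[\beta']=[\beta]$. After an isotopy supported near $Z_\ell$, we have $\omega=ds\wedge\alpha'+\beta'$ near $Z_\ell$.
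\end{lemma}
\begin{proof}
By Theorem~\ref{LB} we may assume that $\omega$ has the form \eqref{normal} with $\alpha=\alpha'$. The volume forms $\alpha\wedge\beta$ and $\alpha\wedge\beta'$ have the same integral, hence the same sign. So $ds\wedge\alpha+(1-t)\beta+t\beta'$ is a path of cohomologous log-symplectic forms near $Z_\ell$. Its Moser vector field is tangent to $Z_\ell$, and can be cut off.
\end{proof}

\paragraph{Periodic forms and cuts.}

\begin{dfn}
The form \eqref{normal} is \emph{periodic} along $Z_\ell$ if $Z_\ell$ is a principal circle bundle $q:Z_\ell\to\Sigma$, the form $\alpha$ is invariant, and $\beta=q^*\sigma$ for an area form $\sigma$. It is \emph{periodic} if this holds along every component.
\end{dfn}

\begin{coro}\label{periodic}
Let $q:Z_\ell\to\Sigma$ be a circle bundle over an orientable surface, and suppose that $b|_{Z_\ell}\in q^*H^2(\Sigma)$. Then $\omega$ is isotopic to a form that is periodic along $Z_\ell$ with respect to $q$. Cohomologous forms can be made equal near $Z_\ell$ in this way.
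\end{coro}
\begin{proof}
The bundle is orientable, so we may take it to be principal. By (P1), $[\beta]=q^*[\sigma]$ for an area form $\sigma$, and $\alpha$ has non-zero integral on the circles. The average $\alpha'$ of $\alpha$ is therefore a non-zero constant on the generator of the action. Apply Lemma~\ref{prescribe} to $(\alpha',q^*\sigma)$.
\end{proof}

The ends of a periodic form are flat circle bundles. For large $s_0$, collapse the circles in the boundary of $\{s\leq s_0\}$. This is Lerman's symplectic cut \cite{Le}. It gives a closed symplectic manifold $(\ov X,\ov\omega)$, with one component $\ov W$ for each component $W$ of $X\mi Z$. The collapsed boundary is a symplectic surface $D$ with trivial normal bundle and with one component for each end, and $\ov X\mi D=\{s<s_0\}$.

A neighbourhood of $D$ is a flat disc bundle, whose fibers we call \emph{normal discs}. In a flat local trivialization $\ov\omega$ is a product, and the horizontal slices other than $D$ are the leaves of $\ker\alpha$ in the level sets of $s$. By Theorem~\ref{recognition}, whether $\ov W$ is ruled does not depend on $s_0$.

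\subsection{From deformations to isotopies}

\begin{lemma}\label{neck}
Let $\omega_0,\omega_1$ be cohomologous log-symplectic forms, both equal to $ds\wedge\alpha+\beta$ on a neighbourhood of $\{s\geq s_1\}$. Suppose that on $K=\{s\leq s_1\}$ they are joined by symplectic forms $\omega_t$, such that $[\omega_t]\in H^2(K)$ is constant and $\alpha\wedge\omega_t|_{\partial K}>0$. Then $\omega_0$ and $\omega_1$ are isotopic.
\end{lemma}
\begin{proof}
Take a collar of $\partial K$ on which $\omega_0=\omega_1$ and $ds\wedge\alpha\wedge\omega_t>0$. There $\omega_t=\omega_0+d\theta_t$, with $\theta_t$ smooth in $t$ and $\theta_0=\theta_1=0$. Let $\rho(s)$ go from $1$ to $0$ in the interior of the collar. Define $\Omega_t$ to be $\omega_t$ inside the collar's inner boundary, $\omega_0+d(\rho\theta_t)$ on the collar, and $\omega_0$ outside $K$. On the collar we still have $ds\wedge\alpha\wedge\Omega_t>0$. Let $\phi(s)\geq0$ be supported in the collar. Then
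\[
(\Omega_t+\phi\,ds\wedge\alpha)^2=\Omega_t^2+2\phi\,ds\wedge\alpha\wedge\Omega_t .
\]
This is positive for all $t$ if $\phi$ is large on $\{0<\rho<1\}$, and for $t=0,1$ it is positive for every $\phi\geq0$. Concatenating three paths, we join $\omega_0$ to $\omega_1$ by log-symplectic forms $\omega'_t$ that equal $\omega_0$ outside $K$ and have constant class in $H^2(X\mi Z)$.

The form $\omega_t'-\omega_0$ is exact on $X\mi Z$ and has compact support there. Hence its class in $H^2(X)$ is that of $d\chi\wedge\eta_t$, where $\eta_t$ is a closed $1$-form on $\tilde Z$ and $\chi(s)$ is any function going from $0$ to $1$. Choose $\eta_t$ to depend linearly on this class, so that $\eta_0=\eta_1=0$. Let $\chi$ vary on a long interval in $\{s>s_1\}$, with $|\chi'|$ small. On that interval
\[
\omega_t'-d\chi\wedge\eta_t=ds\wedge(\alpha-\chi'\eta_t)+\beta
\]
is non-degenerate. So $\omega_t'-d\chi\wedge\eta_t$ is a path of cohomologous log-symplectic forms from $\omega_0$ to $\omega_1$.
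\end{proof}

\begin{prop}\label{defiso}
Let $\omega_0,\omega_1$ be cohomologous log-symplectic forms that are equal and periodic on a neighbourhood of $\{s\geq s_0\}$. Suppose that all components of $(\ov X,\ov\omega_0)$ are ruled, and that $\ov\omega_0$ is joined to $\ov\omega_1$ by symplectic forms non-degenerate on $D$. Then $\omega_0$ and $\omega_1$ are isotopic.
\end{prop}
\begin{proof}
The class $[\ov\omega_1]-[\ov\omega_0]$ vanishes on $\ov X\mi D$, so it is a combination of the duals of the components of $D$. Any positive multiple of such a dual is represented by a form $\phi(s)\,ds\wedge\alpha$, with $\phi\geq0$ supported in the corresponding end just below $s_0$. Adding these forms to $\ov\omega_0$ or to $\ov\omega_1$, according to the signs of the coefficients, makes the two classes equal. This preserves non-degeneracy and changes nothing near $D$.

Theorem~\ref{inflation} now gives a path $\ov\omega_t$ between the original forms which is positive on $D$ and has constant class on $\ov X\mi D$. These forms are also positive on the horizontal slices close to $D$. So $\alpha\wedge\ov\omega_t>0$ on $\{s=s_1\}$ for $s_1<s_0$ close to $s_0$, and Lemma~\ref{neck} applies.
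\end{proof}

\begin{coro}\label{balls}
Let $(X',Z,\omega')$ be periodic, with all components of $\ov{X'}$ ruled. Up to symplectomorphism, a blow-up of $X'$ depends only on the capacities of the balls and on the components of $X'\mi Z$ that contain them.
\end{coro}
\begin{proof}
Take two ball embeddings with the same data. After a compactly supported symplectic isotopy of $X'\mi Z$, they agree on small concentric balls. Shrink the first collection to these small balls and expand to the second. This realizes both blow-ups on one manifold and joins them by a path of forms that is constant near $Z$; see \cite{M2} or \cite[Section 7.1]{MS}. The endpoints are cohomologous by \eqref{blowclass}. Cut beyond all the balls and apply Proposition~\ref{defiso}.
\end{proof}

\section{Singular loci of genus $0$}\label{s:zero}

\subsection{Existence of the ruling}

The two results of this subsection are essentially due to Alboresi \cite{Alb}. We give short proofs of the versions we need.

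\begin{lemma}\label{allspheres}
A log-symplectic $4$-manifold has genus $0$ if and only if $X\mi Z$ contains a symplectic sphere of non-negative self-intersection. In that case every component of $Z$ is diffeomorphic to $S^1\times S^2$.
\end{lemma}
\begin{proof}
If $Z_\ell\cong S^1\times S^2$, then $\alpha$ defines a fibration of $Z_\ell$ over the circle with simply connected fibers. Parallel copies of a fiber in the adjacent ends are symplectic spheres of square $0$.

Conversely, let a component $W$ of $X\mi Z$ contain a symplectic sphere $S$ with $S\cdot S\geq0$. Truncate $W$ and cap all its ends. The result has $b^+=1$. Let $\Sigma$ be a connected fiber of one of the boundary fibrations. It has square $0$ and is disjoint from $S$, so $[\Sigma]=\mu[S]$ with $\mu>0$. Thus $S\cdot S=0$, and adjunction gives $2-2g(\Sigma)=c_1(\Sigma)=2\mu>0$. So every end of $W$ is $S^1\times S^2$. The same holds for the component of $Z$ that it covers, since this is orientable and its leaves are orientable quotients of spheres. We conclude by connectedness of $X$.
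\end{proof}

Let $X$ have genus $0$. By Lemma~\ref{prescribe} we may assume that $\omega=ds\wedge c_\ell\,d\vartheta+\sigma$ near each $Z_\ell=\R/\Z\times S^2$, with $\sigma$ an area form on $S^2$. Each $\ov W$ is then ruled, with a component of $D$ as fiber. The other components of $D$ in $\ov W$ lie in the same class $F$, by the light cone lemma and adjunction.

\begin{prop}\label{vertical}
In every $\ov W$, choose one class from each pair $\{E_j,F-E_j\}$. The chosen classes are represented by disjoint exceptional spheres in $X\mi Z$. Blowing them down gives a manifold $(X',Z,\omega')$ with a compatible vertical ruling.
\end{prop}
\begin{proof}
The chosen classes are orthogonal to each other and to $F$. So the $J$-spheres given by Proposition~\ref{curves}(i) are disjoint from each other and from $D$. Blow them down, and take a tame almost complex structure that is a product on a neighbourhood of $D$, identified with copies of $D^2\times S^2$. Proposition~\ref{curves}(ii) gives a fibration with symplectic fibers, which near $D$ are the spheres $\{(s,\vartheta)\}\times S^2$. Near $Z_\ell$ the manifold is the product of $S^2$ with an annulus or a M\"obius band. The projection to that surface extends the fibrations over the ends and across $Z$.
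\end{proof}

\subsection{Forms on sphere bundles}

The next proof is Thurston's construction, with the added area cancelled inside the ends.

\begin{prop}\label{bundle}
Let $f:X\to B$ be an $S^2$-bundle and let $Z=f^{-1}(\gamma)$. Every class satisfying \textup{(P1)} contains a compatible log-symplectic form, and this form is unique up to isotopy.
\end{prop}
\begin{proof}
By (P1), $b$ is non-zero on the fibers, and we use it to orient them. This orients $TB(-\log\gamma)$ and $\gamma$. By (P1) again, there is a positive logarithmic area form $\sigma_B$ such that $f^*\sigma_B$ has residue class $[\alpha]$.

Let $\mathcal C$ be the convex set of closed logarithmic forms in the given class that are positive on the fibers, and whose residue is the pullback of a positive $1$-form on $\gamma$. It contains every compatible form in the class. It is non-empty: by Thurston's argument \cite[Section 6.1]{MS}, the class $b-b(f^*\sigma_B)$ contains a smooth form $\tau$ that is positive on the fibers, and then $\tau+f^*\sigma_B\in\mathcal C$.

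For $\omega\in\mathcal C$, the form $\omega\wedge f^*\sigma_B$ is a logarithmic volume form. Write $\omega^2=u_\omega\,\omega\wedge f^*\sigma_B$. The function $u_\omega$ is positive on $Z$, and for any function $h$ on $B$,
\[
(\omega+f^*(h\sigma_B))^2=(u_\omega+2h)\,\omega\wedge f^*\sigma_B.
\]
Given a compact family in $\mathcal C$, choose $\delta,L>0$ and a neighbourhood $N$ of $\gamma$ such that $u_\omega>\delta$ over $N$ and $u_\omega>-L$ everywhere. Each end of $B\mi\gamma$ has infinite area. So there is a compactly supported $h$ on $B\mi\gamma$ with $h\geq L$ outside $N$, with $h>-\delta/2$ everywhere, and with $\int h\sigma_B=0$ on each component. Then $h\sigma_B$ is exact, and adding $f^*(h\sigma_B)$ makes the whole family non-degenerate. This proves existence.

If $\omega$ is itself compatible, then $\omega+tf^*(h\sigma_B)$ is non-degenerate for all $t\in[0,1]$. Apply this to the segment between two compatible forms. We obtain a path of cohomologous log-symplectic forms that joins them.
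\end{proof}

\subsection{The classification}\label{s:invariants}

\paragraph{The invariants.}
Let $X$ have genus $0$, and let $W_v$ be the components of $X\mi Z$. By Proposition~\ref{vertical}, $W_v$ is a blow-up of $S^2\times B_v$ for a punctured oriented surface $B_v$.
\begin{itemize}
\item The genus $g_v$ is that of $B_v$. It is determined by $b_1(W_v)$ and the number of ends.
\item The period $c_\ell$ is the positive generator of the periods of $\alpha$ on $Z_\ell$.
\item The leaves of $Z$ are fibers of the ruling, so they have a common area $a=b(F)$.
\item The group $H_2(W_v;\Z)$ has basis $F,E_1,\dots,E_m$. Its classes of square $-1$ are $\pm E_j+nF$, and those with $0<b<a$ are exactly the $E_j$ and the $F-E_j$. Rename them so that $b(E_j)\leq a/2$, and let $\E_v$ be the multiset of the numbers $b(E_j)$.
\item The orientation given by $\omega$ changes across $Z$, so $X$ is orientable exactly when the graph is bipartite and has no legs. In that case put $V_v=\frac12\int_Xb^2$, where $X$ has the orientation that $\omega$ induces on $W_v$.
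\item Take $A\in H_2(X;\Z/2)$ with $A\cdot F=1$ and with $A\cdot E_j=0$ for all $v$ and $j$. It is unique up to adding $F$, so $w=A\cdot A\in\Z/2$ is well defined once the $E_j$ are chosen.
\end{itemize}
The choice of $E_j$ is ambiguous only when $b(E_j)=a/2$. Replacing $E_j$ by $F-E_j$ replaces $A$ by $A+E_j$, and so changes $w$. This explains the last item of Theorem~\ref{A}. All the data are determined by the pair $(X,Z)$ and the class $[\omega]$, so they are invariants.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $X_0$ and $X_1$ have isomorphic data. Blow down the classes $E_j$, to get compatible rulings $f_i:X_i'\to B_i$ with $Z_i=f_i^{-1}(\gamma_i)$. If some size equals $a/2$, choose the classes so that both parities are $0$.

The pair $(B_i,\gamma_i)$ is built from the oriented surfaces of genus $g_v$ as follows. For an edge, two boundary circles are glued preserving their orientations. For a leg, a boundary circle is glued to itself by a half turn. Hence the isomorphism of graphs is induced by a diffeomorphism $(B_0,\gamma_0)\to(B_1,\gamma_1)$ that preserves the orientations of the complements. Since $\mathrm{Diff}^+(S^2)\simeq SO(3)$ \cite{Sm}, a bundle of oriented spheres over a closed surface is classified by the mod $2$ self-intersection of a section. This number is $w$. So the diffeomorphism lifts to an isomorphism of oriented bundles, by which we identify $X_0'$ with $X_1'$.

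The residue classes of $\omega_0'$ and $\omega_1'$ agree, because the periods do. The classes $b(\omega_0')$ and $b(\omega_1')$ agree on $F$, so they differ by a class from $H^2(B_0)$. This group is zero if $B_0$ is not orientable. Otherwise the difference is $x\PD(F)$ for some $x\in\R$, and the squares of the two classes differ by $2xa$. By \eqref{blowclass} these squares are determined by the data, so $x=0$. Proposition~\ref{bundle} shows that $\omega_0'$ and $\omega_1'$ are isotopic. Corollary~\ref{balls} then shows that $X_0$ and $X_1$ are symplectomorphic.

Conversely, given the data, build $(B,\gamma)$ as above and take the bundle of parity $w$, or either bundle if $w$ is not part of the data. Proposition~\ref{bundle} gives a compatible form with the prescribed periods and fiber area, and with any volume in the orientable case. By Lemma~\ref{prescribe}, each end contains the product of a cylinder of infinite area with a sphere of area $a$. So it contains disjoint balls of any capacities less than $a$. Blow up balls of the prescribed sizes, having chosen the initial volume according to \eqref{blowclass}.

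Finally, if $X\cong S^2\times S^2$, then $B=S^2$, all the $\E_v$ are empty, and $w=0$. All such data are realized by products of a log-symplectic sphere and a symplectic sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for vertical pairs]
Since $Z$ is orientable, any log-symplectic form has genus $0$. Its data depend only on its class, so (i) follows from Theorem~\ref{A}. The description of $H_2(W_v;\Z)$ above shows that (P2) is necessary.

Now let a class satisfy (P1) and (P2), and put $a=b(F)>0$. The spheres $E_j$ of the connected summands have square $-1$. The classes $E_j+nF$ also contain embedded spheres, obtained by tubing to fibers, so $b(E_j)\notin a\Z$. The reflection in an embedded sphere of square $-1$ is induced by a diffeomorphism supported near that sphere. The reflections in $E_j$ and in $F-E_j$ act on $b(E_j)$ by $x\mapsto-x$ and $x\mapsto 2a-x$. We may therefore assume that $0<b(E_j)<a$. Write $b$ as in \eqref{blowclass}, realize the corresponding class on $X'$ by Proposition~\ref{bundle}, and blow up balls in the ends. This proves (ii), and (iii) then follows from (i).
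\end{proof}

\section{Transverse rulings}\label{s:trans}

\subsection{Ruling one component}

\begin{prop}\label{piece}
Let $\omega$ be periodic, and let $\ov W$ be a component of its cut, with divisor $D$. Suppose that $\ov W$ is ruled and $b_1(\ov W)>0$. Suppose also that, in some finite connected cover of $\ov W$, each component of the preimage of $D$ has intersection number $1$ with the fiber class.

Then one can blow down exceptional spheres disjoint from $D$ to obtain an $S^2$-bundle $\ov f:\ov{W'}\to C$ over a surface of positive genus. Its fibers are symplectic, meet $D$ positively, and coincide near $D$ with normal discs.
\end{prop}
\begin{proof}
The cover is ruled, being pulled back from a cover of the base. The components of the preimage $\tilde D$ of $D$ are disjoint and have square $0$. By the light cone lemma and the hypothesis, they are all homologous. They are not spheres, since they pair non-trivially with the fiber class.

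Take $J$ as in Proposition~\ref{curves}(i). The spheres in the classes $E_j$ and $F-E_j$ meet once, so their union lifts to the cover, where it represents the fiber class. The two lifted spheres have non-negative intersection numbers with a component of $\tilde D$, and these add up to $1$. So one of the two spheres misses all of $\tilde D$, and its image misses $D$. Blow down this sphere for each $j$.

The result has $b_2=2$ and still contains a symplectic sphere in the class $F$. Choose a tame almost complex structure on it making $D$ holomorphic. Proposition~\ref{curves}(ii) gives a bundle $\ov f$ with holomorphic fibers. In the cover, each fiber meets each component of $\tilde D$ with intersection number $1$, hence transversely. So the fibers are positively transverse to $D$.

It remains to straighten the fibers. Take flat local coordinates $(z,y)$ with $D=\{z=0\}$, and identify $C$ locally with $D$. Along $D$ we have $d\ov f=(A,\id)$ for some linear map $A$. The fibers are symplectic and positively transverse exactly when $1+\det A>0$, where the determinant refers to the two area forms. This inequality persists if $A$ is replaced by $\kappa A$ with $\kappa\in[0,1]$.

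Choose a function $\kappa(x)\in[0,1]$ that is $0$ near $x=0$, is $1$ for $x\geq\delta$, and satisfies $|x\kappa'(x)|\leq\delta$. The map $(z,y)\mapsto\ov f(\kappa(|z|)z,y)$ is globally defined, and equals $\ov f$ where $|z|\geq\delta$. Where $|z|\leq\delta$, its differential is uniformly close to $(\kappa A,\id)$ if $\delta$ is small. So it is a submersion with symplectic fibers. The same estimate holds for $1-t+t\kappa$, so these fibers are spheres. Near $D$ they are normal discs.
\end{proof}

\subsection{Transverse pairs}

Let $(X,Z)$ be a transverse ruled pair, obtained from $f:X'\to B$. Choose $U$ so that $f|_U$ factors through the projection $U\to Z$. Each $Z_\ell$ is a circle bundle over a finite cover of $B$.

By the Leray spectral sequence, $H^2(X')=f^*H^2(B)$ unless the fibers are spheres that can be coherently oriented. In that case
\begin{equation}\label{leray}
H^2(X')=f^*H^2(B)\oplus\R\xi,
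\end{equation}
where $\xi$ is the Euler class of $\ker df$. This bundle has a line subbundle over $Z$, so $\xi|_Z=0$. Thus $b|_Z$ is pulled back from $B$ for every $b\in H^2(X)$. If (P1) holds, then $B$ is orientable and $b|_Z=f^*[\sigma]|_Z$ for an area form $\sigma$ on $B$.

\begin{proof}[Proof of Theorem~\ref{B} for transverse pairs]
\emph{Step 1: blowing down.} Let $\omega$ be log-symplectic. By Corollary~\ref{periodic} we may assume that it is periodic with respect to the circles given by $f$. A truncated component of $X'\mi Z$ is a bundle with connected fibers over a finite cover $B_W$ of $B$. Its fiber is an orientable subsurface of $S^2$ or $\RP^2$, hence is planar. Therefore $\ov W$ is diffeomorphic to an $S^2$-bundle over $B_W$, summed with copies of $\pm\CP^2$, and each component of $D$ covers $B_W$.

By Theorem~\ref{recognition}, $\ov W$ is ruled, and $b_1(\ov W)>0$. The class of the smooth fiber is primitive, spherical and of square $0$, so it is $\pm F$. Pass to a finite normal cover of $B_W$ that dominates all components of $D$. There the components of $D$ lift to sections, whose intersection with the fiber class is $+1$ by the light cone lemma. So Proposition~\ref{piece} applies.

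It follows that $W$ is a symplectic blow-up of a bundle of open planar surfaces over a surface of positive genus. Such a bundle is aspherical. Hence the spherical classes in $H_2(W;\Z)$ form the lattice generated by the exceptional classes, and (P2) is necessary. The exceptional classes are characterized as the spherical classes with $E\cdot E=-1$ and $b(E)>0$.

\emph{Step 2: uniqueness.} Let $\omega_0$ and $\omega_1$ be cohomologous. We may assume that they are equal and periodic near $Z$. Cut both at the same level and apply Step 1. We get blow-down maps $r_i:X\to(X_i',\omega_i')$ and fibrations $\ov f_i$ of the cuts. The two sets of exceptional classes coincide, by their characterization. So \eqref{blowclass} gives
\begin{equation}\label{sameclass}
r_0^*b(\omega_0')=r_1^*b(\omega_1').
\end{equation}

Truncate a component of $X\mi Z$ at a level just below the cut, where both fibrations are by normal discs. Call the result $W$, and call its two blow-downs $W_0$ and $W_1$. As $W_1$ is aspherical, $r_1$ is null-homotopic on each sphere collapsed by $r_0$. So there is a map $h:W_0\to W_1$, equal to the identity on the boundary, with $hr_0\simeq r_1$ relative to $\partial W$. It induces an isomorphism on fundamental groups.

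Apply Lemma~\ref{planar} to $h$, for every $W$, and extend the resulting diffeomorphisms by the identity. We obtain a diffeomorphism $\Phi:X_0'\to X_1'$ with $\Phi r_0\simeq r_1$. Since $r_0^*$ is injective, \eqref{sameclass} shows that $\omega_0'$ and $\Phi^*\omega_1'$ are cohomologous. They are equal near and beyond the cut.

The isotopies $\Psi_t$ of Lemma~\ref{planar} are equivariant near the boundary, so they extend to the cuts and preserve $D$. Thus $\Phi^*\ov\omega_1'$ is joined to $\Omega=(\Psi_1\Phi)^*\ov\omega_1'$ by symplectic forms positive on $D$. The forms $\ov\omega_0'$ and $\Omega$ are both positive on $D$ and on the fibers of $\ov f_0$. Let $\sigma_C$ be a positive area form on the base of $\ov f_0$. For large $L$, the polygonal path with vertices
\[
\ov\omega_0',\qquad \ov\omega_0'+L\ov f_0^{\,*}\sigma_C,\qquad \Omega+L\ov f_0^{\,*}\sigma_C,\qquad \Omega
\]
consists of symplectic forms positive on $D$. By Proposition~\ref{defiso}, $\omega_0'$ and $\Phi^*\omega_1'$ are isotopic. The blow-up sizes in corresponding components agree, so Corollary~\ref{balls} gives (i).

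\emph{Step 3: existence.} Let $(b,[\alpha])$ satisfy (P1) and (P2). The spheres $E_j$ of the connected summands have square $-1$, and we orient them so that $e_j=b(E_j)>0$. Write $b=r^*b'-\sum e_j\PD(E_j)$. It suffices to find a compatible form in the class $(b',[\alpha])$ on $X'$ such that each component of $X'\mi Z$ contains disjoint balls of the required capacities. Indeed, the blow-up can then be identified with $X$ so that its exceptional classes are the $E_j$, using reflections to fix the signs.

Orient the fibers away from $Z$ using $\sigma$ and the given orientation of the log-tangent bundle. By (P1) and averaging, we may take $\alpha$ invariant, with $ds\wedge\alpha$ positive on the fibers in the ends. Over a small disc in $B$, trivialize $f$ so that $s$ and $\alpha$ are pulled back from the fiber. On each component of the fiber minus $Z$, the form $s\alpha$ on $\{s\geq1\}$ extends to a $1$-form with positive differential, because its integral over the boundary $\{s=1\}$ is positive. Patch these extensions with a partition of unity on $B$. We get a $1$-form $\theta$ on $X'\mi Z$, equal to $s\alpha$ for $s\geq1$, such that $d\theta$ is positive on the fibers.

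For small $\varepsilon>0$, the form $\varepsilon\,d\theta+f^*\sigma$ is log-symplectic. Add $\phi(s)\,ds\wedge\alpha$, where $\phi\geq0$ is supported in $\{s>1\}$ and equals $1-\varepsilon$ for large $s$. The result $\omega'$ is compatible and periodic, has residue $\alpha$, and satisfies $b(\omega')|_Z=b'|_Z$. So $b(\omega')=b'$, except in the case \eqref{leray}, where they may differ by a multiple of $\xi$. To remove this difference, add a further form $\phi(s)\,ds\wedge\alpha$, with $\phi>-1$ compactly supported far out in one end. Its class vanishes on $Z$, and its value on a fiber is a non-zero multiple of $\int\phi$, which is arbitrary.

Finally we make room for the balls. Let $q:Y\to\Sigma$ be an end, with $\beta=q^*\sigma_\Sigma$. The genus of $\Sigma$ is positive. So for any $k$ there is a closed $1$-form $\eta$ on $\Sigma$ such that the flat connection $\alpha+q^*\eta$ has holonomy group $\Z/k$. Its leaves are connected $k$-fold covers $\Sigma'$ of $\Sigma$. Add to $\omega'$ the exact form $\phi(s)\,ds\wedge q^*\eta$, where $\phi$ is compactly supported far out in the end, $\int\phi=0$, and $\phi=1$ on a long interval. Since $q^*\eta\wedge\beta=0$ and $q^*\eta$ vanishes on the circles, the new form is still log-symplectic and compatible.

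A neighbourhood of a leaf in $Y$ is a product of an interval with $\Sigma'$, by the circle action. Hence the end now contains the symplectic product of $\Sigma'$, which has area $k\int\sigma_\Sigma$, with a rectangle of arbitrarily large area. For large $k$ this contains the required balls. This proves (ii), and (iii) follows from (i).
\end{proof}

\subsection{Recognizing a ruling}

The next proposition replaces the assumption of trivial monodromy in \cite{Alb}. The tori in its proof are the rim tori familiar from fiber sums.

\begin{prop}\label{double}
Let $N$ be a compact connected symplectic $4$-manifold with boundary $Y=S^1\times\Sigma$, where $\Sigma$ has positive genus. Suppose that the form is $ds\wedge\alpha+\beta$ on a collar, with $(\alpha,\beta)$ cosymplectic. Suppose that $S^1\times\{x\}$ bounds a smoothly embedded disc $\Delta$ whose self-intersection $n$, for the product framing, is non-negative. Then:
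\begin{enumerate}
\item[(i)] $[\beta]$ is pulled back from $\Sigma$;
\item[(ii)] $H_1(\Sigma)\to H_1(N)$ is injective;
\item[(iii)] the interior of $N\mi\Delta$ contains no closed symplectic surface of square $0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\iota$ be a hyperelliptic involution of $\Sigma$ fixing $x$, and put $\psi(\vartheta,y)=(-\vartheta,\iota y)$. This map reverses the orientation of $Y$. It acts as $-1$ on $H^1(Y)$ and as $+1$ on $H^2(Y)$. Consider the closed manifold $M=N\cup_\psi N$.

We claim that $M$ is symplectic. By Theorem~\ref{LB}, $\psi$ is isotopic to a map $\psi'$ with $\psi'^*\alpha=-\alpha$. Then $\psi'^*\beta=\beta+d\theta$ for some $\theta$, and $\alpha\wedge\psi'^*\beta=-\psi'^*(\alpha\wedge\beta)>0$. Insert a long neck $[0,L]\times Y$ between the two copies, attaching the second one by $\psi'$. On the neck take the form
\[
ds\wedge\alpha+\beta+d(\chi(s)\theta),
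\]
where $\chi$ goes slowly from $0$ to $1$. It is symplectic and matches the forms on both copies of $N$.

The map $\psi$ preserves $S^1\times\{x\}$ and its framing. So the two copies of $\Delta$ form a sphere $S\subset M$ of square $2n\geq0$, which meets $\Sigma=\{0\}\times\Sigma$ once. By Theorem~\ref{recognition}, $b^+(M)=1$. The plane spanned by $S$ and $\Sigma$ has signature $(1,1)$, so its orthogonal complement is negative definite. Thus \emph{every class of square $0$ orthogonal to $S$ and $\Sigma$ vanishes in $H_2(M)$}.

This proves (iii). It also applies to the tori $S^1\times\gamma$, for loops $\gamma\subset\Sigma\mi\{x\}$. So $\beta$ has integral zero on all these tori, which proves (i).

For (ii), let $\gamma\in H_1(\Sigma)$ vanish in $N$. Since $\psi_*\gamma=-\gamma$, it vanishes in both copies of $N$. By the Mayer--Vietoris sequence, some $A\in H_2(M)$ intersects $Y$ in $\gamma$. Then $\gamma\cdot\gamma'=\pm A\cdot(S^1\times\gamma')=0$ for every $\gamma'$, and so $\gamma=0$.
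\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Choose $U$ so that $S\cap U$ is a union of normal intervals. Call the components of $S\mi Z$ \emph{pieces}. They are planar. Every two-sided circle of $S\cap Z$ separates $S$, and there is a one-sided circle exactly when $S\cong\RP^2$. So the pieces are arranged in a tree, with one leg in the second case. Take as root the one-sided circle, or any circle if $S$ is a sphere. The \emph{parent} of a piece is its boundary circle closest to the root.

An end that meets $S$ is a trivial circle bundle over a surface of positive genus, since it covers a product $S^1\times\Sigma$ with degree at most two. It meets $S$ in one fiber, or else in two fibers that are the two sides of a two-sided circle. In either case, a given piece meets a given end in at most one fiber.

\emph{Step 1: the flux vanishes.} We prove the following for each piece $P$, contained in a component $W$ of $X\mi Z$, by induction from the leaves of the tree.
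\begin{itemize}
\item On the component $S^1\times\Sigma$ of $Z$ containing the parent of $P$, the class $b$ is pulled back from $\Sigma$.
\item The piece $P$ meets every end of $W$.
\end{itemize}
The boundary circles of $P$ other than its parent are parents of pieces already treated. By Corollary~\ref{periodic} we can make $\omega$ periodic along the components of $Z$ containing them. Cut the corresponding ends of $W$, and cap the ends that $P$ does not meet by Theorem~\ref{cap}. Truncating the remaining end, we get a manifold $N$ in which $P$ closes up to a disc with the same self-intersection. So Proposition~\ref{double} applies.

Part (i) gives the first claim, since a double cover is injective on real cohomology. A capped end would contain a symplectic surface of square $0$ disjoint from the disc, so part (iii) gives the second claim. This completes the induction. Since $X$ is connected, $S$ meets every end and every component of $X\mi Z$, and we may assume that $\omega$ is periodic.

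\emph{Step 2: each component is ruled.} Passing from $N$ to $\ov W$ only kills, in $H_1$, the class of the boundary of the disc, which is already zero. So part (ii) of Proposition~\ref{double} gives $b_1(\ov W)>0$. The piece $P$ closes up to a sphere $\ov P$ of non-negative square that meets each component of $D$ once. By Theorem~\ref{recognition}, $\ov W$ is ruled. The spherical class $[\ov P]$ lies in $F^\perp$, so it has square $0$ and equals $\pm F$. By the light cone lemma, $F$ has intersection number $1$ with each component of $D$ in $\ov W$.

Apply Proposition~\ref{piece} with the trivial cover. After blowing down, each component of the complement of $Z$ fibers over a surface $C_W$ with planar symplectic fibers. For large $s$, the fibration is the projection of each end to its base, followed by a diffeomorphism onto $C_W$.

\emph{Step 3: gluing.} Suppose first that $S$ meets every end once. Then each $W$ contains exactly one piece, so the components of $X\mi Z$ are arranged in the same tree as the pieces. The ends adjacent to $Z_\ell=S^1\times\Sigma_\ell$ all have base $\Sigma_\ell$. Identify the surfaces $C_W$ and $\Sigma_\ell$ along the tree. The fibrations then extend across each $Z_\ell$ by the smooth projection of its tubular neighbourhood to $\Sigma_\ell$. There $\omega$ restricts to $ds\wedge\alpha$ on the fibers, so the bundle is compatible. Its fiber is glued from planar surfaces in the same pattern as $S$.

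Otherwise some end is met twice, by two adjacent pieces $P$ and $P'$ of the same $W$. Both pieces meet every end of $W$. A second end would therefore give a second circle between $P$ and $P'$, which is impossible in a tree. So $Z=S^1\times\Sigma$ is connected and one-sided, $S$ is a sphere, and the only end is $S^1\times\tilde\Sigma$ for a connected double cover $\tilde\Sigma\to\Sigma$. The blow-down of $W$ is a disc bundle over $\tilde\Sigma$. Composing with $\tilde\Sigma\to\Sigma$ gives a map that extends across $Z$ to a compatible $S^2$-bundle.
\end{proof}

\begin{eg}\label{sharp}
Let $X=\CP^2\#9\ov{\CP}{}^2$ be the rational elliptic surface, with a K\"ahler form, and let $T$ be a regular fiber. By \cite{Cav}, the form can be modified in a neighbourhood $D^2\times T$ to a log-symplectic form with singular locus $Z=S^1\times T$. The conclusion of Theorem~\ref{C} fails here, because $X$ is simply connected.

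An exceptional section can be isotoped to meet $Z$ in one circle $S^1\times\{x\}$, and its two pieces have self-intersections $0$ and $-1$. The proper transform of a generic line through a base point can be isotoped to meet $Z$ in two such circles, and its three pieces all have self-intersection $0$. So neither the inequality nor the requirement of a single circle can be dropped.
\end{eg}

\appendix
\section{Bundles of planar surfaces}

For $i=0,1$, let $f_i:W_i\to C_i$ be a smooth bundle over a closed orientable surface of positive genus. Assume that its fiber is a compact connected planar surface with non-empty boundary. Suppose that collars of $\partial W_0$ and $\partial W_1$ are both identified with $(-\delta,0]\times Y$, where $q:Y\to D$ is a principal circle bundle. Suppose also that $f_i=k_iq$ on the collar, for coverings $k_i:D\to C_i$.

\begin{lemmaApp}\label{planar}
Let $h:W_0\to W_1$ be a continuous map that is the identity on the boundary and induces an isomorphism on fundamental groups. Then $h$ is homotopic, relative to the boundary, to a diffeomorphism $\Phi$ that is the identity near the boundary and has the following property. There is an isotopy $\Psi_t$ of $W_1$, starting at the identity and given near the boundary by equivariant diffeomorphisms of $Y$, such that $\Psi_1\Phi$ maps fibers to fibers.
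\end{lemmaApp}
\begin{proof}
The kernel of $f_{i*}$ is the fundamental group of the fiber. Since the fiber is planar, this kernel is normally generated by the circles of $q$. So $h$ induces an isomorphism $\pi_1(C_0)\to\pi_1(C_1)$. Realize it by a diffeomorphism and identify both bases with $C$. Then there is a homotopy from $f_1h$ to $f_0$.

On the boundary this is a homotopy from $k_1q$ to $k_0q$. The surface $C$ is aspherical and $q$ is onto on fundamental groups. So $q^*:\mathrm{Map}(D,C)\to\mathrm{Map}(Y,C)$ is a weak equivalence onto a union of components, and we may assume that the homotopy factors through $q$. Lifting through the covering $k_1$, we write it as $k_1\kappa_tq$, where $\kappa_t:D\to D$ and $\kappa_0=\id$. The map $\kappa_1$ satisfies $k_1\kappa_1=k_0$. It is a local diffeomorphism homotopic to the identity, hence a diffeomorphism.

For a closed orientable surface of positive genus, the diffeomorphisms homotopic to the identity are weakly equivalent to the space of all maps homotopic to the identity \cite{EE}. So we may deform $\kappa_t$, with fixed endpoints, to an isotopy. Lift it to an equivariant isotopy of $Y$, and extend this over the collar to an isotopy $\Psi_t$ of $W_1$.

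Now $f_1\Psi_1h$ is homotopic to $f_0$ relative to the boundary. Indeed, undoing $\Psi_t$ and then following the original homotopy traces, on the boundary, the path $k_1\kappa_tq$ backwards and then forwards. By homotopy lifting, $\Psi_1h$ is homotopic relative to the boundary to a map over $C$. On each fiber this map is a diffeomorphism of the boundaries and an isomorphism of fundamental groups.

Fix a diffeomorphism between the boundaries of two fibers. The space of homotopy equivalences extending it has contractible components, since the fibers are aspherical and have non-empty boundary. Each component contains exactly one isotopy class of diffeomorphisms, by the Dehn--Nielsen--Baer theorem (see \cite[Section 1.4]{Wa}). These isotopy classes are contractible \cite{Sm,ES}. Therefore our map over $C$ can be deformed, relative to the boundary, to a fiberwise diffeomorphism $\Phi'$ that equals $\Psi_1$ near the boundary. Put $\Phi=\Psi_1^{-1}\Phi'$.
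\end{proof}

\end{document}
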